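\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\xyFact}{\operatorname{xyFact}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\LC}{\operatorname{LC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathbf{z}}

\begin{document}
\title[A short proof of the Kim--Williams formula]
{Determinants, the inhomogeneous TASEP, and a short proof of the
Kim--Williams formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

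\begin{abstract}
In the inhomogeneous TASEP, particles $1,\ldots,n$ sit on a ring, and a
particle $i$ passes a larger particle $j$ on its right at rate
$x_i-y_{n+1-j}$. Kim and Williams proved that the steady state probability
of an evil-avoiding permutation is an explicit product of linear factors and
double Schubert polynomials. We give a short proof of their theorem, for
general $x_i$ and $y_i$, starting from the definition of the chain. The main
step is a determinantal formula for shuffles of two increasing words, in which
each of Cantini's exchange equations alters a single row. We also use Lagrange
interpolation to reprove the results of Cantini on which the original proof
depends.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Exclusion processes describe particles moving along a line or a circle, no two
of which may share a site. Their steady states encode several families of
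special polynomials, among them Askey--Wilson polynomials \cite{USW} and
Macdonald polynomials \cite{CGW}. This paper concerns a totally asymmetric
simple exclusion process (TASEP) whose steady state involves Schubert
polynomials. Our purpose is to give a short proof of the product formula that
Kim and Williams \cite{KW} found for it.

\begin{Def}
Fix $n\ge 2$. The states of the \emph{inhomogeneous TASEP} are the permutations
$w=(w_1,\ldots,w_n)\in S_n$, with positions read modulo $n$. Whenever
$(w_l,w_{l+1})=(i,j)$ with $i<j$, these two letters change places at rate
$x_i-y_{n+1-j}$. There are no other transitions.
\end{Def}

For positive rates the chain is irreducible, so its balance equations determine
the steady state $(\psi_w)_{w\in S_n}$ up to a scalar. As in \cite{C,KW}, the
scalar is fixed by
\[
 \psi_{\id}=\prod_{1\le i<j\le n}(x_i-y_{n+1-j})^{j-i-1}.
\]
We write $w\sim w'$ if $w'$ is a rotation of $w$; in that case
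$\psi_w=\psi_{w'}$.

The model with all $y_i=0$ is due to Lam and Williams \cite{LW}, who
conjectured its link with Schubert polynomials. A multiline queue formula for
its steady state was proposed by Ayyer and Linusson \cite{AL} and proved by
Arita and Mallick \cite{AM}. Cantini \cite{C} introduced the $y_i$, deformed
the steady state by spectral parameters $\z=(z_1,\ldots,z_n)$ following
Di~Francesco and Zinn-Justin \cite{DZ}, and obtained products of double Schubert
polynomials for $n$ states. Kim and Williams extended this to exponentially many
states. Their theorem uses the following notions.

\begin{Def}\label{def:St}
A permutation is \emph{evil-avoiding} if it contains none of the patterns
$2413$, $3214$, $4132$, $4213$. A letter $a$ is a \emph{recoil} if $a+1$ stands
to its left. Let $\St(n,k)$ be the set of evil-avoiding $w\in S_n$ with $w_1=1$
and exactly $k$ recoils.

Given $w\in\St(n,k)$, let $a_1<\cdots<a_k$ be its recoils and put $a_0=0$. Let
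$c_j$ be the number of letters greater than $j$ to the left of $j$, so that
$(c_1,\ldots,c_n)$ is the code of $w^{-1}$. Then
$\Psi(w)=(\lambda^1,\ldots,\lambda^k)$ is given by
\[
 \lambda^r=(\lambda^r_1,\ldots,\lambda^r_{a_r}),\qquad
 \lambda^r_j=\begin{cases} n-a_r & \text{if } j\le a_{r-1},\\
 n-a_r-c_j & \text{if } a_{r-1}<j\le a_r.\end{cases}
\]
\end{Def}

The letters $a_{r-1}+1,\ldots,a_r$ occur in increasing order, so in the second
case $\lambda^r_j$ counts the letters greater than $a_r$ to the right of $j$.
Thus $\lambda^r$ is a partition, possibly with zero parts, and
$\lambda^r_j\le n-j$.

\begin{Def}
Let $\lambda$ be a partition with $\lambda_i\le n-i$ for all $i$. Begin with
the zero vector of length $n$. For each positive part
$\lambda_1,\lambda_2,\ldots$ in turn, write $\lambda_i$ over the rightmost zero
among the first $n-\lambda_i$ entries. Call the result $g_n(\lambda)$, and let
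$\sigma_\lambda\in S_n$ be the permutation with code $g_n(\lambda)$.
\end{Def}

In \cite{KW} equal parts are entered in a single step, which produces the same
vector, and $\sigma_\lambda$ is written $c^{-1}(g_n(\lambda))$.

\begin{Def}
Let $i\to i+1\to j$ mean that, going to the right around the ring from $i$, one
meets $i+1$ before $j$. For $w\in S_n$ put
\[
 \xyFact(w)=\prod_{i=1}^{n-2}\ \prod_{\substack{i+2\le j\le n\\ i\to i+1\to j}}
 (x_1-y_{n+1-j})\cdots(x_i-y_{n+1-j}).
\]
\end{Def}

\begin{Th}[{Kim--Williams \cite[Theorem 1.11]{KW}}]\label{thm:main}
If $w\in\St(n,k)$ and $\Psi(w)=(\lambda^1,\ldots,\lambda^k)$, then
\[
 \psi_w=\xyFact(w)\prod_{r=1}^k\Sym_{\sigma_{\lambda^r}},
\]
where $\Sym_\sigma$ denotes the double Schubert polynomial of $\sigma$.
\end{Th}

\begin{Ex}\label{ex:main}
The state $w=13254$ has recoils $2$ and $4$, and $\Psi(w)=((3,2),(1,1,1,0))$.
The two vectors $g_5(\lambda^r)$ are $(0,3,2,0,0)$ and $(0,1,1,1,0)$, and
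\[
 \psi_{13254}=(x_1-y_1)(x_1-y_2)\,\Sym_{15423}\,\Sym_{13452}.
\]
\end{Ex}

We keep the outline of \cite{KW}: a factorization reduces the theorem to one
recoil, and that case is treated by adding one box at a time to a partition. To
carry this out, Kim and Williams define $\z$-Schubert polynomials recursively,
prove exchange relations for them by subset expansions and interpolation, and
find their leading coefficients using rc-graphs. They also track two families
of linear factors in $\z$, characterize evil-avoidance in terms of codes, and
quote from \cite{C} both the deformed steady state and its factorization.

Here a single determinant (Proposition~\ref{prop:shuffle}) replaces the
$\z$-Schubert polynomials and the linear factors in $\z$. Its exchange
relations reduce to the identity
\begin{equation}\label{eq:key}
 \frac{1}{z-z'}\left(\frac{z'-x}{z'-t}-\frac{z-x}{z-t}\right)
 =\frac{t-x}{(z-t)(z'-t)},
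\end{equation}
and its leading coefficient is a Jacobi--Trudi determinant. Pattern avoidance
enters through one short lemma. Cantini's results are proved rather than
quoted. He showed that the deformed probability of the decreasing state is a
product; we take such a product as the definition, so that the factorization is
immediate, and check that it leads to the steady state. Apart from the
uniqueness of the steady state and elementary algebra, we use only the defining
recursion of Schubert polynomials and the fact that reduced words are connected
by commutation and braid moves.

\begin{Rem}
Determinantal formulas for special states of the TASEP without the parameters
$y_i$ were obtained from multiline queues in \cite{AasL,AGS}. The recent
preprint \cite{SP} gives a Schubert positivity theorem for arbitrary states,
and cites Theorem~\ref{thm:main} from \cite{KW}. We have seen only part of its
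introduction, so we neither use it nor compare our methods with it.
\end{Rem}

Section~\ref{sec:background} writes $\Sym_{\sigma_\lambda}$ as a determinant,
and Section~\ref{sec:evil} decomposes evil-avoiding permutations into shuffles.
Section~\ref{sec:z} constructs the deformed steady state; a reader who accepts
Cantini's results needs only its definitions and the statement of
Theorem~\ref{thm:z}. Section~\ref{sec:shuffle} computes the probability of a
shuffle, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. We close
with a question in Section~\ref{sec:future}.

\section{Background on permutations and Schubert polynomials}
\label{sec:background}

The \emph{code} of $\sigma\in S_n$ has $i$th entry
$\#\{j>i:\sigma(j)<\sigma(i)\}$. We write $\sigma s_d$ for $\sigma$ with the
entries in positions $d$ and $d+1$ exchanged, and $w_0=(n,\ldots,2,1)$. Let
$\partial^x_dF=(F-F|_{x_d\leftrightarrow x_{d+1}})/(x_d-x_{d+1})$. The
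\emph{double Schubert polynomials} are determined by
\[
 \Sym_{w_0}=\prod_{i+j\le n}(x_i-y_j),\qquad
 \Sym_{\sigma s_d}=\partial^x_d\,\Sym_\sigma\quad
 \text{if }\sigma(d)>\sigma(d+1).
\]

We work over $\F=\mathbb{Q}(x_1,\ldots,x_n,y_1,\ldots,y_n)$. Throughout the
paper,
\[
 u_j=y_{n+1-j},\qquad X_m(t)=\prod_{i=1}^m(t-x_i),\qquad
 U_m(t)=\prod_{j=m+1}^n(t-u_j),
\]
and $\oint F$ is the sum of the residues of a rational function $F(t)$ at
$t=x_1,\ldots,x_n$.

The next statement is a case of the determinantal formula for vexillary
permutations, see \cite[Section 2.6]{Man}. We prove it by the argument of Wachs
\cite{W}.

\begin{Prop}\label{prop:JT}
If $\lambda=(\lambda_1,\ldots,\lambda_a)$ is a partition with
$0\le\lambda_i\le n-i$, then
\[
 \Sym_{\sigma_\lambda}=
 \det\left(\oint\frac{t^{j-1}U_i(t)}{X_{n-\lambda_i}(t)}\right)_{i,j=1}^a .
\]
\end{Prop}

\begin{proof}
If $\lambda_i=0$, expansion at $t=\infty$ shows that the $(i,j)$ entry is $0$
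for $j<i$ and $1$ for $j=i$. So appending zero parts changes neither side, and
we may assume $a=n$.

For $i=1,\ldots,n$ in turn, put the value $n+1-i$ in the rightmost free position
among the first $n-\lambda_i$. At that moment the free positions to its right
are exactly the last $\lambda_i$. Hence the resulting permutation has code
$g_n(\lambda)$, and is $\sigma_\lambda$.

We use downward induction on $|\lambda|$. If $\lambda_i=n-i$ for all $i$, then
$\sigma_\lambda=w_0$. Column operations replace $t^{j-1}$ by $X_{j-1}(t)$. The
matrix is then triangular, with determinant $\prod_iU_i(x_i)=\Sym_{w_0}$.

Otherwise take the least $i$ with $\lambda_i<n-i$, obtain $\mu$ from $\lambda$
by adding $1$ to $\lambda_i$, and put $d=n-\mu_i\ge i$. We have $n-\mu_r<d$ for
$r<i$ and $n-\mu_r>d$ for $r>i$. By the description above,
$\sigma_\lambda=\sigma_\mu s_d$ and $\sigma_\mu(d)=n+1-i>\sigma_\mu(d+1)$, so
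$\Sym_{\sigma_\lambda}=\partial^x_d\Sym_{\sigma_\mu}$. In the matrix for $\mu$,
every row except the $i$th is symmetric in $x_d,x_{d+1}$. Since
$\partial^x_d(1/X_d)=1/X_{d+1}$, the operator $\partial^x_d$ takes the
determinant for $\mu$ to the one for $\lambda$.
\end{proof}

\section{Combinatorics of evil-avoiding permutations and shuffles}
\label{sec:evil}

\begin{Def}
Given $1\le a<n$, call the letters $1,\ldots,a$ \emph{small} and the others
\emph{large}. An \emph{$a$-shuffle} is a state in which the small letters
increase from left to right, and so do the large ones. Its \emph{shape} is
$\lambda=(\lambda_1,\ldots,\lambda_a)$, where $\lambda_i$ is the number of large
letters to the right of $i$. These are the letters $j>n-\lambda_i$, and we put
\[
 D_\lambda=\prod_{i=1}^a\ \prod_{j>n-\lambda_i}(x_i-u_j).
\]
A \emph{split state} is a concatenation $AB$, where for some $m$ the word $A$
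is an ordering of $1,\ldots,m$ and $B$ is an ordering of $m+1,\ldots,n$. We
write $\bar A$ and $\bar B$ for the increasing rearrangements of $A$ and $B$.
\end{Def}

The following decomposition appears in \cite[Section 7]{KW}, where it is
derived from codes. We read it off from the patterns.

\begin{Lemma}\label{lem:split}
Let $w\in\St(n,k)$ with $k\ge1$, let $\Psi(w)=(\lambda^1,\ldots,\lambda^k)$,
and let $a$ be the least recoil. Obtain $w'$ from $w$ by sorting the large
letters within the positions they occupy. Obtain $w''$ from $w$ by moving the
small letters to the front. Then:
\begin{enumerate}
\item $w'$ is an $a$-shuffle of shape $\lambda^1$, and $w'\ne\id$;
\item $w''\in\St(n,k-1)$ and $\Psi(w'')=(\lambda^2,\ldots,\lambda^k)$;
\item there is a split state $AB$ with $w\sim AB$, $w'\sim A\bar B$ and
$w''=\bar AB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In $w$ the small letters increase and $a+1$ precedes $a$. Together with the
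observation after Definition~\ref{def:St}, this gives (1).

The word $w''$ begins with $1,\ldots,a$, and no forbidden pattern begins with
its least letter. So a forbidden pattern in $w''$ would consist of large
letters, and would occur in $w$. Passing from $w$ to $w''$ removes the recoil
$a$ and replaces $c_1,\ldots,c_a$ by zeros, while the other recoils and the
other $c_j$ stay the same. This gives (2).

For (3), we claim that $w$ has no subsequence $\beta,i,\gamma$ with
$i\le a<\gamma<\beta$. Indeed, if $a+1$ is to the right of $i$, then
$\beta,i,a+1,a$ is a $4132$. If $a+1$ is to the left of $i$, then it forms a
$2413$ or a $4213$ with $\beta,i,\gamma$.

Write $w=A_1BA_2$, where $B$ is the last maximal block of adjacent large
letters. The last letter $i$ of $A_1$ is small, so by the claim every letter of
$B$ exceeds every letter of $A_1$. As $A_2$ has only small letters, $AB$ is a
split state for $A=A_2A_1$. Finally, the large letters of $A_1$ increase, since
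an inversion among them, followed by $i$ and a letter of $B$, would be a $3214$.
Hence $w'=A_1\bar BA_2$ and $w''=\bar AB$.
\end{proof}

\begin{Ex}
For $w=13254$ as in Example~\ref{ex:main}, we have $a=2$, $A=132$, $B=54$,
$w'=13245$ and $w''=12354$.
\end{Ex}

\begin{Lemma}\label{lem:xy}
The function $\xyFact$ is invariant under rotation, and
$\xyFact(\id)=\psi_{\id}$. Moreover:
\begin{enumerate}
\item $\xyFact(AB)\xyFact(\id)=\xyFact(A\bar B)\xyFact(\bar AB)$ for every
split state $AB$;
\item $\xyFact(w)=\psi_{\id}/D_\lambda$ for every $a$-shuffle $w\ne\id$ of
shape $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first sentence is clear from the definition. Let $A$ have length $m$, and
let $j\ge i+2$. Whether $i\to i+1\to j$ holds in $AB$ depends only on $A$ if
$i<m$, and only on $B$ if $i\ge m$. This proves (1).

The quotient $\psi_{\id}/\xyFact(w)$ is the product of
$(x_1-u_j)\cdots(x_i-u_j)$ over all $i$ and all $j\ge i+2$ met on the way from
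$i$ to $i+1$. In case (2), these $j$ are the large letters between $i$ and
$i+1$ if $i<a$, and the large letters to the right of $a$ if $i=a$. There are
none if $i>a$. So the quotient has exactly one factor $x_r-u_j$ for each small
$r$ and each large $j$ to its right, and equals $D_\lambda$.
\end{proof}

\section{A direct construction of Cantini's
\texorpdfstring{$\z$}{z}-deformation}\label{sec:z}

Let $\partial_lF=(F-F|_{z_l\leftrightarrow z_{l+1}})/(z_l-z_{l+1})$. For
letters $\beta>\alpha$, Cantini's operator on $\F[\z]$ is
\[
 \pi_l(\beta,\alpha)=
 \frac{(z_l-u_\beta)(z_{l+1}-x_\alpha)}{x_\alpha-u_\beta}\,\partial_l .
\]

Put $P_b=X_{b-1}U_b$ for $1\le b\le n$. Since $P_b(x_i)=0$ for $i<b$ and
$P_b(x_b)\ne0$, these polynomials form a basis of the polynomials in $t$ of
degree less than $n$. With $Z(t)=\prod_p(t-z_p)$, we can therefore define
polynomials $Q_1,\ldots,Q_n$ in one variable by
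\[
 \frac{Z(t)-Z(s)}{t-s}=\sum_{b=1}^nQ_b(s)P_b(t).
\]
\emph{The coefficients of $Q_b$ are symmetric in $\z$.} Setting $s=z_p$ gives
\begin{equation}\label{eq:Q}
 \prod_{q\ne p}(t-z_q)=\sum_{b=1}^nQ_b(z_p)P_b(t).
\end{equation}

\begin{Def}\label{def:phi}
Define $\phi_w\in\F[\z]$, for $w\in S_n$, by
\[
 \phi_{w_0}=Q_n(z_1)Q_{n-1}(z_2)\cdots Q_1(z_n)
\]
and, for $1\le l<n$, the \emph{exchange equations}
\begin{equation}\label{eq:exchange}
 \phi_{ws_l}=\pi_l(w_l,w_{l+1})\,\phi_w\qquad\text{if }w_l>w_{l+1}.
\end{equation}
\end{Def}

To see that $\phi_w$ is independent of the route from $w_0$ to $w$, it suffices
to check commutation moves, which are clear, and braid moves. The two ways of
sorting letters $\gamma>\beta>\alpha$, say in positions $1,2,3$, give the
operators
\[
 \pi_1(\beta,\alpha)\pi_2(\gamma,\alpha)\pi_1(\gamma,\beta)
 \quad\text{and}\quad
 \pi_2(\gamma,\beta)\pi_1(\gamma,\alpha)\pi_2(\beta,\alpha).
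\]
Move the linear factors to the left, using the Leibniz rule and
$\partial_l^2=0$. Since
$\partial_1\partial_2\partial_1=\partial_2\partial_1\partial_2$, both operators
become
\[
 \frac{(z_1-u_\beta)(z_1-u_\gamma)(z_2-x_\alpha)(z_2-u_\gamma)
 (z_3-x_\alpha)(z_3-x_\beta)}
 {(x_\alpha-u_\beta)(x_\alpha-u_\gamma)(x_\beta-u_\gamma)}\,
 \partial_1\partial_2\partial_1 .
\]

By \eqref{eq:Q}, the polynomial $Q_b(z_p)\in\F[\z]$ has degree $0$ in $z_p$ and
at most $1$ in each other variable. So $\phi_{w_0}$ has degree at most $n-1$ in
each variable, and the operators $\pi_l$ preserve this bound. Let $\LC(\phi_w)$
be the coefficient of $M=(z_1\cdots z_n)^{n-1}$ in $\phi_w$, that is, the limit
of $\phi_w/M$ as all $z_p\to\infty$.

The next theorem shows that $\phi_w$ is Cantini's deformed probability, up to a
common scalar. For his polynomials all four properties are proved in \cite{C};
the last one comes from \cite[Theorem 20]{C}.

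\begin{Th}\label{thm:z}
There is a nonzero $\kappa\in\F$ such that the following hold.
\begin{enumerate}
\item $\phi_{\id}=\kappa\,P_1(z_1)\cdots P_n(z_n)$.
\item $\phi_{(w_2,\ldots,w_n,w_1)}(z_2,\ldots,z_n,z_1)=\phi_w(z_1,\ldots,z_n)$
for all $w$.
\item $\LC(\phi_w)=\kappa\,\psi_w/\psi_{\id}$ for all $w$.
\item $\psi_{AB}\,\psi_{\id}=\psi_{A\bar B}\,\psi_{\bar AB}$ for every split
state $AB$.
\end{enumerate}
\end{Th}

The proof rests on one computation. For a polynomial $f(t)$ and a set $S$ of
positions, write
\[
 f[S]=\sum_{p\in S}\frac{f(z_p)}{\prod_{q\in S\setminus\{p\}}(z_p-z_q)}.
\]
If $|S|=m+1$, then Lagrange interpolation of $X_m$ and \eqref{eq:Q} give
\[
 X_m(t)\prod_{q\notin S}(t-z_q)=\sum_{b=1}^n(X_mQ_b)[S]\;P_b(t).
\]
Evaluating at $t=x_1,\ldots,x_{m+1}$ in turn, we find
\begin{equation}\label{eq:lagrange}
 (X_mQ_b)[S]=0\quad(b\le m),\qquad
 (X_mQ_{m+1})[S]=
 \frac{\prod_{q\notin S}(z_q-x_{m+1})}{\prod_{j>m+1}(u_j-x_{m+1})}.
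\end{equation}

The lemma below describes how a letter $\beta$ moves to the right through the
block $m,m-1,\ldots,1$.

\begin{Lemma}\label{lem:cross}
Let $0\le m<\beta$ and $S=\{r-m,\ldots,r\}\subseteq\{1,\ldots,n\}$. Let
$f\in\F[\z][t]$ have coefficients symmetric in $z_{r-m},\ldots,z_r$. Then
\begin{multline*}
 \pi_{r-1}(\beta,1)\cdots\pi_{r-m}(\beta,m)
 \Big(f(z_{r-m})\prod_{i=1}^mQ_i(z_{r+1-i})\Big)\\
 =(X_mf)[S]\,\prod_{i=1}^m\frac{z_{r-i}-u_\beta}{x_i-u_\beta}\,Q_i(z_{r-i}).
\end{multline*}
\end{Lemma}

\begin{proof}
For $m=0$ both sides are $f(z_r)$. For $m>0$ put $p=r-m$ and
$h(t)=f(t)Q_m(z_p)-f(z_p)Q_m(t)$, so that $h(z_p)=0$. The first operator
$\pi_p(\beta,m)$ commutes with the factors indexed by $i<m$, and sends
$f(z_p)Q_m(z_{p+1})$ to
\[
 \frac{z_p-u_\beta}{x_m-u_\beta}\,\tilde f(z_{p+1}),
 \qquad\text{where}\quad \tilde f(t)=\frac{(t-x_m)h(t)}{t-z_p}.
\]
The coefficients of the polynomial $\tilde f$ are symmetric in
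$z_{p+1},\ldots,z_r$, so by induction the lemma applies to $m-1$ and
$\tilde f$. It remains to note that, by \eqref{eq:lagrange},
\[
 (X_{m-1}\tilde f)[S\setminus\{p\}]=(X_mh)[S]=Q_m(z_p)\,(X_mf)[S].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:z}]
Take $\beta=b$, $m=b-1$ and $f=Q_b$ in Lemma~\ref{lem:cross}, and use
\eqref{eq:lagrange}. This gives the following rule. Suppose that
$b,b-1,\ldots,1$ are adjacent, and that each of these letters $i$ contributes a
factor $Q_i$, evaluated at the variable of its position. When $b$ moves to the
right end of the block, each $Q_i$ with $i<b$ follows its letter, and $Q_b$ is
replaced by
\[
 E_b(w)=\prod_{q:\,w_q<b}\frac{z_q-u_b}{x_{w_q}-u_b}\
        \prod_{q:\,w_q>b}\frac{z_q-x_b}{u_{w_q}-x_b},
\]
where $w$ is the new state.

(1) Sort $w_0$ by moving $b=n,n-1,\ldots,1$ in turn from position $1$ to
position $b$. The move of $b$ produces $E_b(\id)$, which is symmetric in
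$z_1,\ldots,z_{b-1}$ and so commutes with all later operators. Hence
$\phi_{\id}=\prod_bE_b(\id)$. The numerator of this product is
$\prod_qP_q(z_q)$, and its denominator is free of $\z$.

(2) Let $C$ be the decreasing word on all letters other than $b$. Applied to
$w_0$, the rule gives
\begin{equation}\label{eq:end}
 \phi_w=E_b(w)\prod_{q:\,w_q\ne b}Q_{w_q}(z_q)
\end{equation}
for $w=Cb$. We obtain the same formula for $w=bC$ by reflection. Write
$i^*=n+1-i$ and $w^*=(w_n^*,\ldots,w_1^*)$. The substitution
$x_i\leftrightarrow u_{i^*}$, $z_p\leftrightarrow z_{p^*}$ sends $P_b$ to
$P_{b^*}$, and hence $Q_b$ to $Q_{b^*}$. It fixes $\phi_{w_0}$ and turns
$\pi_l(\beta,\alpha)$ into $\pi_{n-l}(\alpha^*,\beta^*)$, so it sends $\phi_w$
to $\phi_{w^*}$. It also sends $E_b(w)$ to $E_{b^*}(w^*)$. As $b$ was
arbitrary, \eqref{eq:end} holds for $w=bC$ as well.

The right side of \eqref{eq:end} depends only on which variable is attached to
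which letter. This proves (2) for $w=bC$. Every other state with $w_1=b$ is
reached from $bC$ by exchange equations in the variables $z_2,\ldots,z_n$, and
these act on both sides of (2) by the same operators.

(3) By (2), equation \eqref{eq:exchange} also holds for $l=n$, with indices
modulo $n$. Fix $w$, and let $\theta_l$ be the coefficient of $M/z_l$ in
$\phi_w$. By the degree bound, $\theta_{l+1}-\theta_l$ is the coefficient of
$M/(z_lz_{l+1})$ in $\partial_l\phi_w$. Let $\alpha<\beta$ be the letters in
positions $l$ and $l+1$, in some order. If $w_l=\beta$, then
\eqref{eq:exchange} gives
\[
 \theta_{l+1}-\theta_l=(x_\alpha-u_\beta)\LC(\phi_{ws_l}).
\]
If $w_l=\alpha$, then \eqref{eq:exchange} for $ws_l$ shows that
$\phi_w=(z_l-u_\beta)(z_{l+1}-x_\alpha)G$ with $G$ symmetric in $z_l,z_{l+1}$.
Thus $\partial_l\phi_w=(u_\beta-x_\alpha)G$, and
\[
 \theta_{l+1}-\theta_l=-(x_\alpha-u_\beta)\LC(\phi_w).
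\]
The left sides sum to zero around the ring. The right sides sum to the flow
into $w$ minus the flow out of $w$. So the vector $(\LC(\phi_w))_w$ solves the
balance equations, and it has $\LC(\phi_{\id})=\kappa$ by (1).

(4) Let $A$ have length $m$. We pass from $w_0$ to $BA$ by operators in the
first $n-m$ variables, determined by $B$, and operators in the last $m$
variables, determined by $A$. The product of the first $n-m$ factors of
$\phi_{w_0}$ is symmetric in the last $m$ variables, and remains so under the
operators for $B$. The same holds with the two groups interchanged. Therefore
$\phi_{BA}=F_BG_A$, where $F_B$ depends only on $B$ and $G_A$ only on $A$. It
follows that
$\phi_{BA}\,\phi_{\bar B\bar A}=\phi_{\bar BA}\,\phi_{B\bar A}$. Take leading
coefficients, apply (3), and rotate the four states.
\end{proof}

\section{A determinantal formula for shuffles}\label{sec:shuffle}

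Let $w$ be an $a$-shuffle, and let $p_i$ be the position of the small letter
$i$. For $0\le p\le n$, let $d_p$ be the number of small letters among
$w_1,\ldots,w_p$, and let $e_p=a+p-d_p$. Thus the first $p$ letters of $w$ are
$1,\ldots,d_p$ and $a+1,\ldots,e_p$. For $1\le p\le n$ put
\[
 T_p(t)=X_{d_{p-1}}(t)\,X_{e_{p-1}}(t)\,U_{e_p}(t).
\]

\begin{Prop}\label{prop:shuffle}
If $w$ is an $a$-shuffle of shape $\lambda$, then
\begin{equation}\label{eq:det}
 \phi_w=\frac{\kappa}{D_\lambda}\,\prod_{p=1}^nT_p(z_p)\cdot
 \det\left(\oint
 \frac{t^{j-1}U_i(t)}{X_{n-\lambda_i}(t)\prod_{p=p_i}^n(z_p-t)}
 \right)_{i,j=1}^a .
\end{equation}
\end{Prop}

\begin{proof}
We use induction on $|\lambda|$. If $|\lambda|=0$, then
$w=(a+1,\ldots,n,1,\ldots,a)$, and $\phi_w=\kappa\prod_pP_{w_p}(z_p)$ by
Theorem~\ref{thm:z}(1) and (2). In the determinant, replace $t^{j-1}$ by
$\prod_{p>p_j}(z_p-t)$, whose leading term is $(-t)^{a-j}$. This change of
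columns has determinant $(-1)^{\binom a2}\prod_j(-1)^{a-j}=1$. The integrand of
the new $(i,j)$ entry is $O(t^{-j-1})$ at infinity, so the entry is minus the
sum of its residues at the $z_p$. This is $0$ for $j<i$, and
$U_i(z_{p_i})/X_n(z_{p_i})$ for $j=i$. Since $T_{p_i}=X_{i-1}X_n$, and
$T_p=P_{w_p}$ when $w_p$ is large, \eqref{eq:det} follows.

Every other $a$-shuffle has a small letter immediately followed by a large one.
So it suffices to deduce \eqref{eq:det} for $ws_l$ from \eqref{eq:det} for $w$,
when $w_l=\beta$ is large and $w_{l+1}=i$ is small. The swap lowers
$n-\lambda_i$ from $\beta$ to $\beta-1$, lowers $p_i$ from $l+1$ to $l$, and
multiplies $D_\lambda$ by $x_i-u_\beta$. Among the $T_p$ only two change. With
$R=X_{i-1}X_{\beta-1}U_\beta$, they are as follows.
\[
 \begin{array}{c|cc}
  & T_l & T_{l+1}\\ \hline
  w & R & (t-x_\beta)R\\
  ws_l & (t-u_\beta)R & (t-x_i)R
 \end{array}
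\]

Apply $\pi_l(\beta,i)$ to \eqref{eq:det}, after moving the factor
$z_{l+1}-x_\beta$ of $T_{l+1}(z_{l+1})$ into row $i$. Everything outside row
$i$ is then symmetric in $z_l,z_{l+1}$, because the earlier rows contain both
$z_l-t$ and $z_{l+1}-t$, and the later rows contain neither. So $\partial_l$
acts on row $i$ alone, where by \eqref{eq:key}
\[
 \partial_l\,\frac{z_{l+1}-x_\beta}{X_\beta(t)\,(z_{l+1}-t)}
 =\frac{1}{X_{\beta-1}(t)\,(z_l-t)(z_{l+1}-t)} .
\]
This produces the determinant for $ws_l$. The remaining factor
$(z_l-u_\beta)(z_{l+1}-x_i)/(x_i-u_\beta)$ of $\pi_l(\beta,i)$ produces the new
$T_l$, $T_{l+1}$ and $D_\lambda$.
\end{proof}

\begin{Cor}\label{cor:shuffle}
If $w$ is an $a$-shuffle of shape $\lambda$, then
$\psi_w=\psi_{\id}\,\Sym_{\sigma_\lambda}/D_\lambda$.
\end{Cor}

\begin{proof}
The polynomial $T_p$ is monic of degree $d_{p-1}+e_{p-1}+n-e_p=n-1+d_p$, and
the factor $1/(z_p-t)$ occurs in exactly $d_p$ rows of the determinant. Divide
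\eqref{eq:det} by $M$ and let all $z_p\to\infty$. Each $\oint$ is a finite sum
of residues at simple poles $t=x_r$, so the limit can be taken inside it:
\[
 \LC(\phi_w)=\frac{\kappa}{D_\lambda}
 \det\left(\oint\frac{t^{j-1}U_i(t)}{X_{n-\lambda_i}(t)}\right)_{i,j=1}^a .
\]
Now apply Theorem~\ref{thm:z}(3) and Proposition~\ref{prop:JT}.
\end{proof}

\begin{Ex}
The state $132$ is a $2$-shuffle of shape $(1,0)$, with
$D_\lambda=x_1-y_1=\psi_{123}$. Hence
\[
 \psi_{132}=\oint\frac{(t-y_1)(t-y_2)}{(t-x_1)(t-x_2)}=x_1+x_2-y_1-y_2 .
\]
\end{Ex}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\rho(w)=\psi_w/\xyFact(w)$. This function is invariant under rotation, and
$\rho(\id)=1$, which is the case $k=0$ of the theorem. By
Theorem~\ref{thm:z}(4) and Lemma~\ref{lem:xy}(1), every split state satisfies
$\rho(AB)=\rho(A\bar B)\,\rho(\bar AB)$.

Let $w\in\St(n,k)$ with $k\ge1$, and take $w'$ and $w''$ as in
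Lemma~\ref{lem:split}. Part (3) of that lemma gives
$\rho(w)=\rho(w')\,\rho(w'')$. Part (1), with Corollary~\ref{cor:shuffle} and
Lemma~\ref{lem:xy}(2), gives $\rho(w')=\Sym_{\sigma_{\lambda^1}}$. Part (2),
with induction on $k$, gives
$\rho(w'')=\prod_{r=2}^k\Sym_{\sigma_{\lambda^r}}$. This proves the theorem.
\qed

\begin{Rem}
The same induction shows that $\xyFact(w)=\psi_{\id}/\prod_rD_{\lambda^r}$.
When all $y_i=0$, we have $D_\lambda=\prod_ix_i^{\lambda_i}$, and the
determinant of Proposition~\ref{prop:JT} becomes
$\det\big(h_{\lambda_i-i+j}(x_1,\ldots,x_{n-\lambda_i})\big)$, where $h_m$ is
the complete homogeneous symmetric polynomial. This is the flagged Schur
function of shape $\lambda$ with row bounds $n-\lambda_i$ \cite{W}. So we also
recover \cite[Theorem 1.12]{KW}.
\end{Rem}

\section{Future questions}\label{sec:future}

Theorem~\ref{thm:z}(4) is an independence statement: given that $1,\ldots,m$
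occupy the first $m$ sites, their order is independent of the order of the
other letters. For $y_i=0$, Aas and Sj\"ostrand \cite{AS} proved a product
formula of this kind by means of multiline queues.

\begin{Prob}
For general $y_i$, derive Theorem~\ref{thm:z}(4) and
Corollary~\ref{cor:shuffle} from the dynamics of the chain, without spectral
parameters.
\end{Prob}

\end{document}
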